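\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Granger representation theorem\\ for stochastic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nielsen (2019) described all solutions with stationary increments of a linear multivariate stochastic delay equation whose characteristic matrix may be singular at zero. We give a short, self-contained proof of his theorem, both for L\'evy noise and for general noise with stationary increments. Existence and uniqueness follow together, for every cointegration rank, from one convolution identity between deterministic measures. The proof uses no error correction form, no spectral representation, no Hardy space theory and no earlier result on the stationary case.
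\end{abstract}

\section{Introduction}

\subsection{The theorem}

All processes are indexed by $\R$ and are jointly measurable. Identities between processes hold almost surely at each fixed time. We write $|\cdot|$ for the Euclidean and operator norms, and $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. For a matrix $\nu$ of signed measures on $[0,\infty)$, put $|\nu|=\sum_{i,j}|\nu_{ij}|$ and $\hat\nu(z)=\int e^{-zt}\,\nu(dt)$. For a function $f$, we write $\hat f$ for the transform of $f(t)\,dt$.

Let $\eta$ be an $n\times n$ matrix of real signed measures on $[0,\infty)$ with $\int e^{\kappa t}\,|\eta|(dt)<\infty$ for some $\kappa>0$. Let $Z$ be an $\R^n$-valued process with $Z_0=0$, stationary increments and finite second moments. Consider the equation
\begin{equation}\label{eq}
X_t-X_s=\int_s^t\!\int_{[0,\infty)}\eta(dv)\,X_{u-v}\,du+Z_t-Z_s,\qquad s<t.
\end{equation}
As in \cite{N}, a \emph{solution} is a process $X$ with finite second moments such that \eqref{eq} holds and $(X,Z)$ has stationary increments.

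On the half-plane $H=\{\re z>-\kappa\}$ define $h(z)=zI-\hat\eta(z)$, and put
\[
\Pi_0=-h(0)=\eta([0,\infty)),\qquad M=h'(0)=I+\int t\,\eta(dt).
\]
By Fubini's theorem, $M$ is the matrix $I-\Pi([0,\infty))$ of \cite{N}, where $\Pi(dt)=-\eta((t,\infty))\,dt$. Let $r$ be the rank of $\Pi_0$. If $r<n$, choose $\alpha_\perp,\beta_\perp\in\R^{n\times(n-r)}$ of rank $n-r$ with $\Pi_0^T\alpha_\perp=\Pi_0\beta_\perp=0$. The hypotheses are:
\begin{itemize}
\item[(A)] $\det h(z)\ne0$ whenever $\re z\ge0$ and $z\ne0$;
\item[(B)] either $r=n$, or $r<n$ and $\alpha_\perp^TM\beta_\perp$ is invertible.
\end{itemize}
Put $C_0=0$ if $r=n$, and $C_0=\beta_\perp(\alpha_\perp^TM\beta_\perp)^{-1}\alpha_\perp^T$ if $r<n$.

\begin{theorem}[Nielsen \cite{N}]
Assume \textup{(A)} and \textup{(B)}.
\begin{itemize}
\item[\textup{(a)}] There are integrable functions $f,C:[0,\infty)\to\R^{n\times n}$, unique up to null sets, such that
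\[
\hat f(z)=I-zh(z)^{-1},\qquad \hat C(z)=h(z)^{-1}-z^{-1}C_0,\qquad \re z\ge0,
\]
where the values at $z=0$ are understood as limits.
\item[\textup{(b)}] The process $S_t=\int_0^\infty f(u)(Z_t-Z_{t-u})\,du$ is well defined and stationary. A process $X$ is a solution if and only if
\begin{equation}\label{granger}
X_t=\xi+C_0Z_t+S_t,\qquad t\in\R,
\end{equation}
for a random vector $\xi$ with $\E|\xi|^2<\infty$ and $\Pi_0\xi=0$.
\item[\textup{(c)}] If $Z$ is a L\'evy process, then $S_t=\int_{-\infty}^tC(t-u)\,dZ_u$.
\end{itemize}
\end{theorem}

For L\'evy noise this is Theorem~1.2 of \cite{N}, the main result of that paper. The proof below also gives its general versions, Theorem~3.5 and Corollary~3.7 of \cite{N}; see Section~\ref{remarks}.

\subsection{Previous work}

The discrete-time theorem goes back to Engle and Granger \cite{EG} and Johansen \cite{J}. Stationary solutions of \eqref{eq} were studied by Gushchin and K\"uchler \cite{GK} in one dimension, and by Basse-O'Connor, Nielsen, Pedersen and Rohde \cite{BNPR} in any dimension. The latter paper covers the case $r=n$.

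The only proof of the full theorem that I know of is Nielsen's. It has the following parts.
\begin{enumerate}
\item The equation is put in error correction form, and $\Pi_0X$ is shown to be stationary.
\item The behaviour of $h^{-1}$ at zero is taken from Schumacher's residue formula \cite{S}.
\item The function $f$ is obtained from the characterization of Hardy spaces. It is shown to satisfy a delay equation, which is used to verify existence.
\item Uniqueness, the longest part, is split into three cases. For $0<r<n$, the equation is turned into a block system for two auxiliary stationary processes. Their means are determined first. The system is then inverted using spectral representations and a stochastic Fubini theorem. The case $r=n$ is quoted from \cite{BNPR}, and the case $r=0$ is indicated as a variant.
\item Part (c) is obtained from the results on regular integrators in \cite{BNPR}.
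\end{enumerate}

\subsection{What is new}

The contribution of this note is the proof. We write \eqref{eq} as $L_a*X=D_a*Z$ for all $a>0$, where $L_a$ is a measure and $D_a$ takes differences at lag $a$. The measure $\mu$ with transform $zh(z)^{-1}$ satisfies
\[
L_a*\mu=D_a=\mu*L_a .
\]
The first equality says that $\mu*Z$ satisfies the equation. The second says that every solution has the same increments as $\mu*Z$. This argument (Proposition~\ref{core}) replaces item 1, the existence calculation in item 3, and all of item 4. It never uses stationarity, so it also gives uniqueness in a larger class of processes.

The remaining ingredients, including the residue formula and the construction of $\mu$, are proved directly. The only tools are basic integration theory, Cauchy's theorem, Fourier inversion and the law of large numbers.

Several ideas are borrowed. The filter $\mu$ is the one used for existence in \cite{N}, following \cite{BNPR}. Convolving an equation with its resolvent is the classical method for Volterra equations \cite{GLS}. Lemma~\ref{pole} reproves the part of Schumacher's formula that we need, by an analytic form of Johansen's device of differencing only in the directions $\beta_\perp$. Lemma~\ref{kernel} adapts the textbook contour estimate for fundamental solutions \cite[Section~1.5]{HV}. The bound in Lemma~\ref{incr}(i) is known \cite[Corollary~A.3]{BB}, and we prove it by Steinhaus's argument. In discrete time, Beare, Franchi and Howlett \cite{BFH} also work with growth conditions in place of stationarity.

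\section{The proof}

\subsection{The filter}

\begin{lemma}\label{pole}
After decreasing $\kappa$ if necessary, $G(z)=zh(z)^{-1}$ is defined on $H\setminus\{0\}$ and extends holomorphically to $H$, with $G(0)=C_0$. Moreover,
\begin{equation}\label{neumann}
G(z)=I+\hat\eta(z)/z+O(|z|^{-2})\qquad\text{as }|z|\to\infty\text{ in }H.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker\Pi_0$. This kernel is $\{0\}$ if $r=n$, and is the column space of $\beta_\perp$ otherwise. So the definition of $C_0$ gives $C_0\Pi_0=0$ and $C_0MP=P$. Since $h(0)P=0$, the function
\[
k(z)=h(z)(I+P/z)
\]
is holomorphic at $0$, with $k(0)=MP-\Pi_0$. Thus $C_0k(0)=P$. If $k(0)v=0$, then $Pv=0$, hence $\Pi_0v=0$, hence $v=Pv=0$. Therefore $k$ is invertible near $0$. It follows that $G(z)=(zI+P)k(z)^{-1}$ is holomorphic there, and $G(0)=Pk(0)^{-1}=C_0$.

Choose $K>0$ with $|\hat\eta|\le K$ on $H$. For $|z|>2K$, the Neumann series for $G(z)=(I-\hat\eta(z)/z)^{-1}$ converges and gives \eqref{neumann}. By (A) and the first paragraph, $G$ is also holomorphic on an open set containing $\{\re z\ge0\}$. By compactness, this set contains $H\cap\{|z|\le2K\}$ once $\kappa$ is small enough.
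\end{proof}

Fix such a $\kappa$. Let $\A$ be the set of real $n\times n$ matrix measures $\nu$ on $[0,\infty)$ with $\int e^{\varepsilon t}\,|\nu|(dt)<\infty$ for all $\varepsilon<\kappa$. It is an algebra under convolution, and $\widehat{\nu*\rho}=\hat\nu\hat\rho$ on $H$. By uniqueness of Fourier transforms, $\hat\nu$ determines $\nu$.

\begin{lemma}\label{kernel}
There is a measure $\mu\in\A$ of the form $\mu=I\delta_0-f(t)\,dt$ with $\hat\mu=G$ on $H$.
\end{lemma}

\begin{proof}
Define a holomorphic function $R$ on $H$ by
\[
G(z)=I+\frac{\hat\eta(z)}{z+\kappa}+R(z).
\]
The first term is the transform of $I\delta_0$. The second is the transform of $\eta*(Ie^{-\kappa t}\,dt)$, which lies in $\A$ and has a density. It remains to treat $R$.

By \eqref{neumann}, for each $\varepsilon\in(0,\kappa)$ there is $K_\varepsilon$ with $|R(z)|\le K_\varepsilon/(1+|z|^2)$ for $\re z\ge-\varepsilon$. Hence, by Cauchy's theorem,
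\[
g(t)=\frac1{2\pi}\int_\R e^{(x+iy)t}R(x+iy)\,dy,\qquad t\in\R,
\]
does not depend on $x>-\kappa$. It is real because $R(\bar z)=\overline{R(z)}$, and $|g(t)|\le K_\varepsilon e^{xt}$ for all $x\ge-\varepsilon$. Letting $x\to\infty$ shows that $g(t)=0$ for $t<0$. Taking $x=-\varepsilon$, with $\varepsilon\in(0,\kappa)$ arbitrary, shows that $g(t)\,dt\in\A$. Finally, for each $x>-\kappa$, the integrable function $e^{-xt}g(t)$ is the inverse Fourier transform of the continuous integrable function $y\mapsto R(x+iy)$. Fourier inversion gives $\hat g=R$.
\end{proof}

\subsection{Solving the equation}

Call a process $Y$ \emph{tame} if $\sup_t e^{-\varepsilon|t|}\,\E|Y_t|<\infty$ for some $\varepsilon\in(0,\kappa)$. For $\nu\in\A$ and tame $Y$, put
\[
(\nu*Y)_t=\int\nu(du)\,Y_{t-u},
\]
with value $0$ if the integral does not converge absolutely. For $\nu,\rho\in\A$, both
\[
\E\int|Y_{t-u}|\,|\nu|(du)\qquad\text{and}\qquad\E\iint|Y_{t-u-v}|\,|\nu|(du)\,|\rho|(dv)
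\]
are at most a constant times $e^{\varepsilon|t|}$. So the integral converges almost surely for each $t$, and $\nu*Y$ is tame. By Fubini's theorem, $\nu*(\rho*Y)=(\nu*\rho)*Y$, and replacing $Y$ by a modification changes $\nu*Y$ only by a modification.

\begin{proposition}\label{core}
Let $X$ and $Z$ be any tame processes. Then \eqref{eq} holds if and only if $X=\xi+\mu*Z$ for an integrable random vector $\xi$ with $\Pi_0\xi=0$.
\end{proposition}

\begin{proof}
For $a>0$ define three elements of $\A$:
\[
D_a=I(\delta_0-\delta_a),\qquad \lambda_a=I\one_{[0,a]}(t)\,dt,\qquad L_a=D_a-\lambda_a*\eta .
\]
Putting $s=t-a$, we see that \eqref{eq} says $L_a*X=D_a*Z$ for all $a>0$. The matrix $\hat\lambda_a(z)$ is a scalar multiple of $I$, and $\hat D_a=z\hat\lambda_a$, so $\hat L_a=\hat\lambda_ah$. Since $hG=Gh=zI$, comparing transforms gives
\begin{equation}\label{key}
L_a*\mu=D_a=\mu*L_a .
\end{equation}

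Put $W=X-\mu*Z$. By the first equality in \eqref{key}, equation \eqref{eq} holds if and only if $L_a*W=0$ for all $a>0$. In that case the second equality gives
\[
D_a*W=\mu*(L_a*W)=0\qquad\text{for all }a>0,
\]
so $W$ is the constant process $\xi=W_0$. Finally, a constant process $\xi$ satisfies $L_a*\xi=\hat L_a(0)\xi=-a\Pi_0\xi$, which vanishes if and only if $\Pi_0\xi=0$.
\end{proof}

\subsection{Stationary increments}

\begin{lemma}\label{incr}
\textup{(i)} If $Y$ has stationary increments and finite second moments, then $\sup_t\|Y_t\|_2/(1+|t|)<\infty$. In particular, $Y$ is tame.

\textup{(ii)} The integral $S_t=\int_0^\infty f(u)(Z_t-Z_{t-u})\,du$ converges absolutely almost surely, and $\|S_t\|_2<\infty$. With $Z^s_t=Z_{s+t}-Z_s$, the finite-dimensional laws of $(S_{s+t},Z^s_t)_{t\in\R}$ do not depend on $s$.
\end{lemma}

\begin{proof}
(i) The function $\phi(t)=\|Y_t-Y_0\|_2$ is finite and measurable. By stationarity of the increments, it is even and subadditive. Choose $N$ so that $B=\{u\in[0,2]:\phi(u)\le N\}$ has Lebesgue measure greater than $3/2$. For $t\in[0,1]$, the sets $B$ and $B+t$ lie in $[0,3]$, so they meet. Thus $t$ is a difference of two points of $B$, and $\phi(t)\le2N$. Subadditivity now gives $\phi(t)\le2N(1+|t|)$ for all $t$.

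(ii) The first sentence follows from (i) and Minkowski's inequality, since $f(u)\,du\in\A$. For the second, take independent standard exponential variables $U_1,U_2,\dots$ on a separate probability space, and work on the product. For fixed $s$ and $t$, the strong law of large numbers, applied for almost every path of $Z$, gives
\[
S_{s+t}=\lim_{m\to\infty}\frac1m\sum_{l=1}^m e^{U_l}f(U_l)\bigl(Z^s_t-Z^s_{t-U_l}\bigr)\qquad\text{almost surely.}
\]
Given the $U_l$, each average is a fixed linear function of finitely many values of $Z^s$. So the joint law of finitely many such averages and finitely many values of $Z^s$ does not depend on $s$. This property passes to the limit.
\end{proof}

\subsection{Proof of the Theorem}

(a) Take $f$ from Lemma~\ref{kernel}, so that $\hat f=I-G$, and put $C(t)=\int_t^\infty f(u)\,du$. This function decays exponentially. By Fubini's theorem, for $z\in H\setminus\{0\}$,
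\[
\hat C(z)=\frac{\hat f(0)-\hat f(z)}{z}=\frac{G(z)-G(0)}{z}=h(z)^{-1}-z^{-1}C_0 .
\]
Both $f$ and $C$ are determined almost everywhere by their transforms.

\medskip
(b) By Lemma~\ref{incr}(ii), $S$ is well defined and stationary. Since $I-\int_0^\infty f(u)\,du=G(0)=C_0$,
\[
(\mu*Z)_t=Z_t-\int_0^\infty f(u)Z_{t-u}\,du=C_0Z_t+S_t .
\]
If $X$ is a solution, then $X$ and $Z$ are tame by Lemma~\ref{incr}(i). Proposition~\ref{core} gives \eqref{granger} with $\Pi_0\xi=0$, and $\xi=X_0-S_0$ is square integrable.

Conversely, let $X$ be given by \eqref{granger} with $\xi$ as stated. It has finite second moments and is tame, so it satisfies \eqref{eq} by Proposition~\ref{core}. Also $X_{s+t}-X_s=C_0Z^s_t+S_{s+t}-S_s$, so $(X,Z)$ has stationary increments by Lemma~\ref{incr}(ii).

\medskip
(c) Let $Z^{(j)}$ be the $j$th coordinate of $Z$, with mean $b_j$ and variance $\sigma_j^2$ at time $1$. For a step function $\varphi$, independence of the increments gives
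\[
\Bigl\|\int\varphi\,dZ^{(j)}\Bigr\|_2\le|b_j|\,\|\varphi\|_{L^1}+\sigma_j\|\varphi\|_{L^2}.
\]
The stochastic integral on $L^1\cap L^2$ is the resulting bounded linear extension, with values in $L^2(\mathbb P)$. By the definition of $C$,
\begin{equation}\label{layer}
\one_{(-\infty,t]}\,C_{ij}(t-\cdot)=\int_0^\infty f_{ij}(u)\,\one_{(t-u,t]}\,du .
\end{equation}
The map $u\mapsto\one_{(t-u,t]}$ is continuous into $L^1\cap L^2$, with norm $u+\sqrt u$. So the right side of \eqref{layer} is a Bochner integral in that space. Bounded linear maps commute with Bochner integrals, and here these agree with the pointwise integrals by Fubini's theorem. Hence
\[
\int_{-\infty}^tC_{ij}(t-v)\,dZ^{(j)}_v=\int_0^\infty f_{ij}(u)\bigl(Z^{(j)}_t-Z^{(j)}_{t-u}\bigr)\,du .
\]
Summing over $j$ proves (c). \qed

\section{Remarks}\label{remarks}

\paragraph{The general versions in \cite{N}.}
Theorem~3.5 of \cite{N} is part (b), with $C_0=I-\int_0^\infty f(u)\,du$ and with $\hat f=I-G$ on a given half-plane $H$. Its hypothesis is that $h^{-1}$ is holomorphic on $H$, apart from a possible simple pole at $0$. Then $G$ is holomorphic on $H$, and \eqref{neumann} holds by the Neumann series. So our proof applies from Lemma~\ref{kernel} onward, with $C_0=G(0)$ and without decreasing $\kappa$.

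Corollary~3.7 of \cite{N} extends (c) to \emph{regular integrators}. By definition, their stochastic integral is linear, maps $\one_{(s,t]}$ to the increment over $(s,t]$, and commutes with mixtures $\int\one_{(t-u,t]}\,m(du)$ for finite measures $m$ on $[0,\infty)$ with a first moment. Applying this to \eqref{layer}, with $m(du)=f_{ij}^\pm(u)\,du$, gives the corollary.

\paragraph{Stronger uniqueness.}
By Proposition~\ref{core}, every tame process satisfying \eqref{eq} has the form \eqref{granger}, with $\xi$ integrable. This covers all processes whose first absolute moments are polynomially bounded. For such processes, stationarity of the increments of $(X,Z)$ is a consequence of the equation and need not be assumed. Some growth condition is necessary: if $n=1$ and $\eta=-\delta_0$, then adding $e^{-t}$ to $X_t$ preserves \eqref{eq}.

\paragraph{Other moments.}
The proof of (b) is unchanged if second moments are replaced throughout by $p$th moments, for any $p\in[1,\infty)$. In particular, it applies to integrable noise with infinite variance.

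\end{document}
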